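\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P^3}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}
\newcommand{\cExt}{\mathcal{E}xt}

\title{Liaison classes of limits of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which liaison classes of curves in $\PP$ contain a flat limit of complete
intersections? We prove that they are exactly the classes whose Rao module
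is the hypercohomology of a nilpotent endomorphism of a vector bundle,
subject to a rank condition. In contrast to limits of arithmetically
Cohen-Macaulay curves, many classes do not occur. These include (a) every
Buchsbaum class with nonzero Rao module, (b) every class whose Rao module
is long compared with the fourth power of its diameter and (c) the class
of a general curve of fixed genus and large degree. On the other hand,
every graded module of finite length is, up to shift, a direct summand of
the Rao module of a reduced limit of smooth complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

Complete intersections are the simplest space curves, but their flat
limits are poorly understood. The basic invariant of such a limit $C$ is
its Rao module $M_C=H^1_*(\cI_C)$, a graded module of finite length over
$R=k[x_0,\dots,x_3]$. Rao proved that this module, taken up to shift,
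classifies the even liaison classes of curves, and that every module comes
from a smooth curve \cite{R}. It vanishes exactly when $C$ is
arithmetically Cohen-Macaulay (ACM).

Ballico and Bolondi showed that every liaison class contains a limit of
ACM curves \cite{BB}. Hartshorne, Martin-Deschamps and Perrin posed the
general problem of deciding when one family of curves specializes to
another, and showed that a Rao module can specialize to any module of
which it is a subquotient \cite{HMDP}. These results control the liaison
class of the general curve, so they do not distinguish complete
intersections from other ACM curves. For complete intersections the
best known problem is that of Peskine, who asked whether a \emph{smooth}
limit must again be a complete intersection \cite{EH}. The answer is
negative in positive characteristic \cite{K,KPR}. Hartshorne, Lella and
Schlesinger proved that all smooth connected curves specialize to extremal
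curves \cite{HLS}, which gives non-reduced limits of complete
intersections with Rao modules of the form $R/(x_0,x_1,F,G)$. In this
paper we treat the problem for arbitrary locally Cohen-Macaulay limits:

\begin{ques}\label{Q}
Does every liaison class contain a flat limit of complete intersections?
If not, which classes do?
\end{ques}

Let $T\neq0$ be a vector bundle on $\PP$ and $\nu:T\to T$ a nilpotent
endomorphism. We call $(T,\nu)$ \emph{admissible} if $\nu$ has corank one
at the general point and corank at most two outside a closed set of
dimension $\leq1$. Placing the complex $T\xrightarrow{\nu}T$ in degrees
$-1$ and $0$, we set
\[
M(T,\nu)=\mathbb H^1_*(T\xrightarrow{\nu}T).
\]
This module is an extension of the kernel of $\nu$ on $H^2_*(T)$ by the
cokernel of $\nu$ on $H^1_*(T)$. Our first result answers the second part
of Question \ref{Q}.

\begin{thm}\label{main}
For an even liaison class with Rao module $M$, the following are
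equivalent:
\begin{enumerate}
\item The class contains a flat limit of complete intersections.
\item For all $a,b\gg0$, it contains a flat limit of smooth complete
intersections of type $(a,b)$.
\item $M$ is a shift of $M(T,\nu)$ for an admissible pair $(T,\nu)$.
\end{enumerate}
\end{thm}

The answer to the first part is negative. Recall that $C$ is
\emph{Buchsbaum} if the linear forms annihilate $M_C$. If a module is
nonzero in degrees $u\leq v$ and vanishes outside $[u,v]$, its
\emph{diameter} is $v-u+1$.

\begin{thm}\label{no}
Let $C\subset\PP$ be a curve which is a flat limit of complete
intersections.
\begin{enumerate}
\item[(a)] If $C$ is Buchsbaum, then $C$ is ACM.
\item[(b)] If $M_C\neq0$ has diameter $\delta$, then
\[
\length M_C\leq\tfrac16\,\delta(\delta+1)(2\delta+1)(\delta+3).
\]
\item[(c)] For fixed $g$ and $d\gg0$, the general nonspecial curve of
degree $d$ and genus $g$ is not in the liaison class of any such $C$.
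\end{enumerate}
\end{thm}

Thus already the class of two skew lines, whose Rao module is $k$,
contains no limit of complete intersections. The order of growth
$\delta^4$ in (b) is optimal (Example \ref{sharp}). In spite of these
restrictions, no module is excluded as a direct summand, even if one
considers only reduced limits:

\begin{thm}\label{summand}
Every graded $R$-module of finite length is, up to shift, a direct summand
of the Rao module of a reduced curve which is a flat limit of smooth
complete intersections.
\end{thm}

\begin{rmk}
(a) The use of nilpotent endomorphisms comes from Mohan Kumar's
construction of rank two bundles \cite{K}. There two sections are required
to generate the cokernel of the endomorphism everywhere. We need them to
generate only in codimension one, and general sections do this in every
characteristic. Theorem \ref{no} combines semicontinuity with a rank count
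of the kind used for minimal curves in \cite{LR,MDP}.

(b) We do not settle Peskine's question in characteristic zero, since
the limits that we construct are allowed to be singular and reducible.
\end{rmk}

We prove Theorem \ref{main} in section 2. In section 3 we establish an
inequality satisfied by limits of ACM curves with a given number of
generators. Theorems \ref{no} and \ref{summand} are deduced in section 4.

The ground field $k$ is algebraically closed, of any characteristic.
A \emph{curve} is a locally Cohen-Macaulay subscheme of $\PP$ of pure
dimension one. The letter $A$ denotes a discrete valuation ring containing
$k$, with residue field $k$, uniformizer $t$ and fraction field $K$.
A curve is a \emph{limit} of curves of some kind if it is the special
fibre of an $A$-flat closed subscheme of $X=\PP_A$ whose generic fibre is
of that kind. A bundle is \emph{split} if it is a sum of line bundles.

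\section{Constructing limits}

In this section we prove Theorem \ref{main} and give a condition under
which the limit can be chosen reduced. A coherent sheaf $T$ on $\PP$ with
a nilpotent endomorphism $\nu$ is the same thing as a coherent sheaf on
$X$ killed by a power of $t$, where $t$ acts as $\nu$.

\begin{lem}\label{cone}
Let $0\to\cL\to\cF\to T\to0$ be exact on $X$, with $\cL$ split, $\cF$ flat
over $A$ and $T$ a bundle on $\PP$ on which $t$ acts as a nilpotent
endomorphism $\nu$. Then $H^1_*(\cF/t\cF)\cong M(T,\nu)$.
\end{lem}

\begin{proof}
The cones of multiplication by $t$ form an exact triangle
\[
\cL/t\cL\to\cF/t\cF\to(T\xrightarrow{\nu}T),
\]
and $H^1_*(\cL/t\cL)=H^2_*(\cL/t\cL)=0$.
\end{proof}

\begin{prop}\label{necessary}
If a curve $C$ is a limit of complete intersections, then
$M_C\cong M(T,\nu)$ for an admissible pair $(T,\nu)$.
\end{prop}

\begin{proof}
Let $\cC\subset X$ be the family, with generic fibre of type $(a,b)$.
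The sheaf $\cI_\cC$ is $A$-flat and restricts to $\cI_C$, so locally it has
projective dimension $\leq1$. The Koszul resolution of the generic fibre
defines an element of $\Ext^1_X(\cI_\cC,\cO_X(-a-b))\otimes_AK$. Clearing
denominators, we obtain an extension
\[
0\to\cO_X(-a-b)\to\cF\to\cI_\cC\to0
\]
with $\cF_K\cong\cO(-a)\oplus\cO(-b)$. The sheaf $\cF$ is $A$-flat of
projective dimension $\leq1$. Its special fibre $F$ is an extension of
$\cI_C$ by a line bundle, so $F$ is torsion free of rank two and
$H^1_*(F)=M_C$.

Multiplying the two basis sections of $\cF_K$ by powers of $t$ gives an
injection $\cL=\cO_X(-a)\oplus\cO_X(-b)\to\cF$ which is an isomorphism over
$K$. We may assume that the first section is not divisible by $t$ in the
finite $A$-module $H^0(\cF(a))$. Then $\cL\to F$ is nonzero.

The quotient $T=\cF/\cL$ is killed by a power of $t$ and has projective
dimension $\leq1$ over $\cO_X$. Since $X$ is regular of dimension four,
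$T$ has depth three at each closed point of its support. Hence $T$ is
locally free over $\cO_{\PP}$. Let $\nu$ be the action of $t$. By Lemma
\ref{cone}, $M_C\cong M(T,\nu)$.

If $T=0$, then $M_C=0$ and we use the pair $(\cO,0)$ instead. Otherwise
$\cok\nu=\cok(\cL\to F)$ has rank at least one because $\nu$ is nilpotent,
and at most one because $\cL\to F$ is nonzero. It is locally generated by
two elements wherever $F$ is locally free, hence outside a set of
dimension $\leq1$. Thus $(T,\nu)$ is admissible.
\end{proof}

\begin{prop}\label{sufficient}
Let $(T,\nu)$ be admissible. For all $a,b\gg0$ there is a curve $C$ which
is a limit of smooth complete intersections of type $(a,b)$ and whose Rao
module is a shift of $M(T,\nu)$.
\end{prop}

\begin{proof}
Fix $n\geq1$ such that $T(n-1)$ and $T^\vee(n-1)$ are globally generated,
and let $a,b\geq2n$. Put $L=\cO(a-n)\oplus\cO(b-n)$, choose a general map
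$\beta=(\beta_1,\beta_2):T\to L$, and consider
\[
\varphi=\begin{pmatrix}-\nu\\ \beta\end{pmatrix}:T\to T\oplus L,
\qquad F=\cok\varphi .
\]
Let $G=\cok\nu^\vee$. The map $\varphi$ fails to be injective on fibres
exactly along the support of
\begin{equation}\label{B}
B=\cok\varphi^\vee=\cok(\beta^\vee:L^\vee\to G).
\end{equation}
The fibres of $G$ have dimension one on a dense open set, two on a set of
dimension $\leq2$, and more than two on a set of dimension $\leq1$.
Two general sections fail to generate in codimension two on the first set
and in codimension one on the second. Hence $B$ has support of dimension
$\leq1$, the map $\varphi$ is injective, and $F$ is a rank two bundle off
this support.

Now choose a general section $s=(s_T,s_L)$ of $(T\oplus L)(n)$. Where $F$
is locally free, the image of $s$ in $F(n)$ vanishes in dimension $\leq1$.
For $\tau\in H^0(L(n))\otimes A$, let $\cC\subset X$ be defined by the
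maximal minors of
\[
\Psi=\begin{pmatrix}t-\nu&s_T\\ \beta&s_L+t\tau\end{pmatrix}:
T_A\oplus\cO_X(-n)\to T_A\oplus L_A .
\]
The ranks of source and target differ by one. The special fibre $C$ of
$\cC$ has dimension $\leq1$, so $\cC$ has dimension $\leq2$. The
Hilbert-Burch theorem therefore applies both on $X$ and on $\PP$. It shows
that $\Psi$ gives a resolution of $\cO_\cC$ which remains exact modulo
$t$. Thus $\cC$ is flat, $C$ is locally Cohen-Macaulay of pure dimension
one, and for some $c$ there is an exact sequence
\begin{equation}\label{section}
0\to\cO(-n)\xrightarrow{s}F\to\cI_C(c)\to0 .
\end{equation}

Over $K$ the block $t-\nu$ is invertible. Hence $\cC_K$ is the zero scheme
of
\[
s_L+t\tau-\beta(t-\nu)^{-1}s_T,
\]
which is a pair of forms of degrees $a$ and $b$. As $\tau$ varies, these
pairs are Zariski dense in the space of all pairs over $K$. We may
therefore choose $\tau$ so that $\cC_K$ is a smooth complete intersection.

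Finally let $\cF$ be the cokernel of the first block column of $\Psi$.
It is $A$-flat because $\varphi$ is injective, and its special fibre is
$F$. Since $t-\nu:T_A\to T_A$ is injective with cokernel $T$, we have an
exact sequence $0\to L_A\to\cF\to T\to0$. Lemma \ref{cone} and
\eqref{section} give $M_C(c)\cong M(T,\nu)$.
\end{proof}

Propositions \ref{necessary} and \ref{sufficient} prove Theorem
\ref{main}. It follows that even and odd liaison need not be distinguished
in Question \ref{Q}.

\begin{cor}\label{dual}
If an even liaison class contains a limit of complete intersections, then
so does the residual class.
\end{cor}

\begin{proof}
The residual class corresponds to the $k$-dual of the Rao module \cite{R}.
If $(T,\nu)$ is admissible, then so is $(T^\vee,\nu^\vee)$, and Serre
duality identifies the $k$-dual of $M(T,\nu)$ with
$M(T^\vee,\nu^\vee)(-4)$.
\end{proof}

\begin{prop}\label{reduced}
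Let $(T,\nu)$ be admissible, with $T$ of rank $r$. Suppose that
\begin{enumerate}
\item[(a)] $\nu$ has corank at most two outside a finite set, and
\item[(b)] the ideal of $(r-1)$-minors of $\nu$ has order at most one along
every irreducible surface.
\end{enumerate}
Then the curve $C$ of Proposition \ref{sufficient} can be chosen reduced.
\end{prop}

\begin{proof}
We keep the notation of the previous proof. Each of $\beta_1,\beta_2,s$ is
a general section of a globally generated bundle twisted by $\cO(1)$.
The sections of such a bundle generate its first order jets, so the usual
transversality statements hold in every characteristic.

We first show that $B$ has length one at the generic point $\xi$ of any
curve in its support. By (b), there is a closed set $W$ of dimension
$\leq1$ outside which $G$ is locally isomorphic to $\cO$ or to
$\cO\oplus\cO_S$, where $S\subset\PP\setminus W$ is a smooth surface.
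By (a), a general $\beta$ generates $G$ at the generic points of the
curves in $W$, so $\xi\notin W$. The images of $\beta_1,\beta_2$ in the
line bundle $G/\text{torsion}$ on $\PP\setminus W$ cut out a smooth curve
which meets $S$ in finitely many points. This proves the assertion if
$\xi\notin S$. If $\xi\in S$, it shows that $B_\xi$ is generated by the
torsion of $G_\xi$, and so is an $\cO_S$-module. Thus $B_\xi$ is the stalk
of the cokernel of the map of rank two bundles $L^\vee|_S\to G|_S$.
The determinant of this map vanishes on a smooth curve, so again $B_\xi$
has length one.

Since $B=\cExt^1(F,\cO)$, the minimal presentation of $F_\xi$ is a single
column of three elements which generate the maximal ideal $\mathfrak m$ of
the two-dimensional regular ring $\cO_\xi$. Hence
$F_\xi\cong\cO_\xi\oplus\mathfrak m$. The first coordinate of a general $s$
is a unit, so \eqref{section} gives $\cI_{C,\xi}\cong\mathfrak m$ and $C$ is
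reduced at $\xi$. Every other generic point of $C$ lies in the locus where
$F$ is locally free, and there $C$ is the zero scheme of a transverse
section. Thus $C$ is generically reduced and Cohen-Macaulay, hence
reduced.
\end{proof}

\section{Obstructing limits}

In this section we attach a numerical function to each Rao module and
bound it for limits of ACM curves. Write $\Delta f(j)=f(j)-f(j-1)$. For a
torsion free sheaf $N$ on $\PP$, let $r_N(j)$ be the rank of the subsheaf
of $N(j)$ generated by global sections, and put
\[
\sigma_N(j)=\Delta^3h^0(N(j))-r_N(j).
\]
This function is additive in direct sums. It vanishes for split bundles,
since for $N=\cO(-i)$ both terms equal $1$ when $j\geq i$ and $0$ when
$j<i$.

Let $M$ be a graded module of finite length with minimal resolution
\[
0\to F_4\to F_3\to F_2\to F_1\to F_0\to M\to0,
\]
and let $E$ be the bundle associated to the kernel of $F_1\to F_0$. This
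kernel equals $H^0_*(E)$, and we have $H^1_*(E)=M$ and $H^2_*(E)=0$.
We define $\sigma_M=\sigma_E$. If $M$ lives in degrees $[u,v]$, then $F_i$
is generated in degrees $[u+i,v+i]$. Consequently $E(v+2)$ is globally
generated and
\begin{equation}\label{support}
\sigma_M(j)=0\quad\text{for } j\notin[u+2,v+3].
\end{equation}

For a curve $C$, let $s(C)$ be the least degree of a surface containing
$C$, and let $e(C)=\max\{j:H^1(\cO_C(j))\neq0\}$.

\begin{lem}\label{compare}
For every curve $C$ we have $\sigma_{M_C}\leq\sigma_{\cI_C}$. Equality
holds if $s(C)\geq e(C)+4$.
\end{lem}

\begin{proof}
A finite set of homogeneous generators of $H^0_*(\omega_C)$ defines an
extension
\[
0\to P\to N\to\cI_C\to0,\qquad P=\bigoplus\cO(-l_i),\quad l_i\leq e(C)+4,
\]
in which $N$ is a bundle with $H^1_*(N)=M_C$ and $H^2_*(N)=0$. Such a
bundle agrees with $E$ up to split summands \cite{R,MDP}, so
$\sigma_N=\sigma_{M_C}$. The sequence is exact on global sections in every
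twist. Hence $h^0$ is additive and
\begin{equation}\label{ranks}
r_N(j)\geq r_P(j)+r_{\cI_C}(j).
\end{equation}
As $\sigma_P=0$, the inequality follows.

If $j<s(C)$, then $H^0(N(j))=H^0(P(j))$ and \eqref{ranks} is an equality.
If $j\geq s(C)\geq e(C)+4$, the right side of \eqref{ranks} is the rank of
$N$, so equality holds again.
\end{proof}

\begin{prop}\label{inequality}
Let the curve $C$ be a limit of ACM curves whose homogeneous ideal has
$\mu$ minimal generators, and let $M=M_C$. Then there are integers $m(j)$
with $0\leq m(j)\leq\dim M_j$ such that
\begin{equation}\label{key}
\sigma_M(j)\leq\Delta^3m(j)+\mu-1\qquad\text{for all } j.
\end{equation}
\end{prop}

\begin{proof}
Let $D$ be the generic fibre and put
$m(j)=h^0(\cI_C(j))-h^0(\cI_D(j))$. The two ideal sheaves have the same
Euler characteristic and the same $h^3$ in each twist, and
$H^1_*(\cI_D)=0$. Therefore
\[
\dim M_j=m(j)+h^2(\cI_C(j))-h^2(\cI_D(j)),
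\]
and semicontinuity gives $0\leq m(j)\leq\dim M_j$.

If $j<s(C)$, then $\sigma_{\cI_C}(j)=\Delta^3m(j)=0$. If $j\geq s(C)$, then
\[
\sigma_{\cI_C}(j)=\Delta^3m(j)+\Delta^3h^0(\cI_D(j))-1 .
\]
The ideal of $D$ has a free resolution of length one. Hence
$\Delta^3h^0(\cI_D(j))$ is the number of its generators of degree $\leq j$
minus the number of its relations of degree $\leq j$, which is at most
$\mu$. In both cases Lemma \ref{compare} gives \eqref{key}.
\end{proof}

The existence of a function $m$ as above is unaffected by shifting $M$, so
it is a condition on the even liaison class. One can also eliminate $m$:

\begin{cor}\label{moments}
Suppose that $M$ vanishes outside the degrees $[u,v]$ and that a shift of
$M$ occurs in Proposition \ref{inequality}. If $w$ is a real polynomial of
degree $\leq2$ which is nonnegative on $[u,v+3]$, then
\[
\sum_jw(j)\,\sigma_M(j)\leq(\mu-1)\sum_{j=u}^{v+3}w(j).
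\]
\end{cor}

\begin{proof}
Both $\sigma_M$ and $\Delta^3m$ are supported in $[u,v+3]$. Multiply
\eqref{key} by $w(j)$ and sum over this interval. Summation by parts gives
$\sum w\,\Delta^3m=0$.
\end{proof}

\section{Applications to Rao modules}

We now apply the previous sections to particular classes. The next two
results hold for any number $\mu$ of generators. Taking $\mu=2$ gives
parts (a) and (b) of Theorem \ref{no}.

\begin{thm}\label{buchsbaum}
If a Buchsbaum curve $C$ is a limit of ACM curves with $\mu$ generators,
then $h^1(\cI_C(j))\leq2\mu-4$ for all $j$.
\end{thm}

\begin{proof}
For $M=k$ we have $E=\Omega^1_{\PP}$. The Koszul resolution shows that
$\sigma_k(2)=6-3=3$ and $\sigma_k(3)=6-4-3=-1$, and all other values
vanish by \eqref{support}. Write $h(j)=h^1(\cI_C(j))$. Since $M_C$ is a sum
of shifts of $k$, we get
\[
\sigma_{M_C}(j)=3h(j-2)-h(j-3).
\]
Let $m$ be as in Proposition \ref{inequality} and put $n=h-m\geq0$. Then
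\eqref{key} reads
\[
3m(j-1)+3n(j-2)\leq m(j)+n(j-3)+\mu-1 .
\]
Setting $z_j=m(j-1)+n(j-2)$, we deduce that
\[
3z_j\leq z_{j+1}+z_{j-1}+\mu-1 .
\]
We may assume $M_C\neq0$. Let $z\geq1$ be the maximum of the $z_j$, and take
the largest $j$ at which it is attained. Then $3z\leq(z-1)+z+\mu-1$, so
$z\leq\mu-2$. Finally $h(i)\leq z_{i+1}+z_{i+2}\leq2\mu-4$ for every $i$.
\end{proof}

\begin{thm}\label{bound}
Let the curve $C$ be a limit of ACM curves with $\mu$ generators. If
$M=M_C$ is nonzero of diameter $\delta$, then
\[
\length M\leq\tfrac16\,(\mu-1)\,\delta(\delta+1)(2\delta+1)(\delta+3).
\]
\end{thm}

\begin{proof}
Let $M$ live in degrees $[u,v]$ with $\delta=v-u+1$, and put
$\lambda=\sum_j\sigma_M(j)$. Corollary \ref{moments} with $w=1$ gives
\begin{equation}\label{lambda}
\lambda\leq(\mu-1)(\delta+3).
\end{equation}

By choosing generically independent sections of $E$ one degree at a time,
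we obtain a split subsheaf $P=\bigoplus\cO(-p_i)\subset E$ with $r_P=r_E$.
Here $p_i\leq v+2$, and $Q=E/P$ is a torsion sheaf. We have
$\Delta^3h^0(Q(j))=\sigma_M(j)$, so $\Delta^2h^0(Q(j))=\lambda$ for
$j\gg0$. Moreover $H^1_*(Q)=M$, and $H^2(Q(j))\subset H^3(P(j))=0$ for
$j\geq v-1$.

Let $H$ be a general plane and $\ell\subset H$ a general line. There are
exact sequences
\[
0\to Q(-1)\to Q\to Q_H\to0,\qquad 0\to Q_H(-1)\to Q_H\to Q_\ell\to0,
\]
where $Q_\ell$ has length $\lambda$. The first shows that
$H^1(Q_H(v+1))=0$. By descending induction, the second then gives
$h^1(Q_H(i))\leq\lambda(v+1-i)$ for $i\leq v$. Returning to the first
sequence, we find
\[
\dim M_j\leq\sum_{i=u}^jh^1(Q_H(i))\leq\lambda\sum_{i=u}^j(v+1-i)
\qquad(u\leq j\leq v).
\]
Summing over $j$ yields
$\length M\leq\lambda(1^2+2^2+\dots+\delta^2)$, and we conclude by
\eqref{lambda}.
\end{proof}

Lazarsfeld and Rao proved that a curve with $s(C)\geq e(C)+4$ is minimal
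in its even liaison class \cite{LR}. The same hypothesis gives an
obstruction in our problem. Recall that $Z$ has \emph{maximal rank} if
$h^0(\cI_Z(j))\,h^1(\cI_Z(j))=0$ for all $j$.

\begin{thm}\label{general}
Let $Z$ be a reduced curve of maximal rank and degree $d$, and put
$s=s(Z)$. If $s\geq e(Z)+4$ and $d>3s+3$, then no curve in the liaison
class of $Z$ is a limit of complete intersections.
\end{thm}

\begin{proof}
By Corollary \ref{dual} it suffices to consider the even class. Let $H_Z$
be the Hilbert function of $Z$. By Lemma \ref{compare},
\[
\sigma_{M_Z}(j)=\sigma_{\cI_Z}(j)=-\Delta^3H_Z(j)+
\begin{cases}1&\text{if }0\leq j<s,\\0&\text{otherwise.}\end{cases}
\]
Since $-\sum j\,\Delta^3H_Z(j)=\sum\Delta^2H_Z(j)=d$, we obtain
$\sum j\,\sigma_{M_Z}(j)=d+\binom s2$.

As $Z$ is reduced and has maximal rank, $M_Z$ vanishes outside the degrees
$[0,s-1]$. If the class contained a limit of complete intersections,
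Corollary \ref{moments} with $\mu=2$ and $w(j)=j$ would give
$d+\binom s2\leq\binom{s+3}2$. This says that $d\leq3s+3$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no} (c)]
For $d\geq g+3$, the general nonspecial curve $Z\subset\PP$ of degree $d$
and genus $g$ has maximal rank \cite{BE}. We have $e(Z)\leq0$, and
$s=s(Z)\geq4$ as soon as $3d+1-g\geq20$. Since $Z$ lies on no surface of
degree $s-1$,
\[
\binom{s+2}3\leq d(s-1)+1-g\leq ds,
\]
so $s\leq\sqrt{6d}$. Thus Theorem \ref{general} applies for $d\gg0$.
\end{proof}

It remains to show that every module occurs as a summand. Bundles of rank
three suffice for this.

\begin{proof}[Proof of Theorem \ref{summand}]
By \cite{R} there is a smooth curve $Z$ whose Rao module is a shift of the
given module. For $d\gg0$, choose a section of $\omega_Z(d+4)$ with finite
zero scheme $\Gamma$. It defines an extension and a dual sequence
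\[
0\to\cO\to V\to\cI_Z(-d)\to0,\qquad 0\to\cO(d)\to V^\vee\to\cI_Z\to0 .
\]
Here $V$ has projective dimension $\leq1$ and
$\cExt^1(V,\cO)\cong\cO_\Gamma$. For $e\gg0$ we have $H^2(V^\vee(e))=0$, so
a generator of $\cExt^1(V,\cO(e))$ comes from an extension
\[
0\to\cO(e)\to T\to V\to0 .
\]
Then $\cExt^1(T,\cO)=0$, so $T$ is a bundle of rank three. The preimage in
$T$ of $\cO\subset V$ splits as $P=\cO(e)\oplus\cO$, and we have an exact
sequence
\begin{equation}\label{T}
0\to P\xrightarrow{\iota}T\to\cI_Z(-d)\to0 .
\end{equation}

Choose a general $\theta\in H^0(V^\vee(e))$, and then a general form $h$ of
degree $d$. Let $\psi:T\to P$ have the components
\[
T\to V\xrightarrow{\theta}\cO(e)\qquad\text{and}\qquad
T\to\cI_Z(-d)\xrightarrow{h}\cO,
\]
and put $\nu=\iota\psi$. The restriction of $\theta$ to $\cO\subset V$ is a
general form $f\in H^0(\cI_Z(e))$. Off $Z$, in a local basis adapted to
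$\cO(e)\subset P\subset T$, we have
\[
\nu=\begin{pmatrix}0&f&*\\0&0&h\\0&0&0\end{pmatrix}.
\]
Hence $\nu$ is nilpotent of generic corank one. Its only nonzero
$2\times2$ minor is $fh$, which is square free. This is condition (b) of
Proposition \ref{reduced}.

For condition (a), we must check that $\nu$ vanishes at only finitely many
points. Off $Z$, it vanishes only where $\theta=h=0$, which is a finite
set. At a point of $Z\setminus\Gamma$, the second component of $\psi$ is
zero and $\cO(e)\to T$ is injective on the fibre. There $\nu$ vanishes only
if $\theta$ does, and this again happens at finitely many points. By
Propositions \ref{sufficient} and \ref{reduced}, a shift of $M(T,\nu)$ is
the Rao module of a reduced limit of smooth complete intersections.

Finally consider the maps of complexes
\[
(0\to T)\longrightarrow(T\xrightarrow{\nu}T)
\xrightarrow{(\psi,\,\mathrm{id})}(P\xrightarrow{\iota}T).
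\]
By \eqref{T}, the last complex is quasi-isomorphic to $\cI_Z(-d)$, and the
composite induces an isomorphism $H^1_*(T)\to M_Z(-d)$. Therefore
$M_Z(-d)$ is a direct summand of $M(T,\nu)$.
\end{proof}

\begin{ex}\label{sharp}
Let $C$ be a limit of complete intersections with $M_C\neq0$ of diameter
$\delta$, and let $\pi:\PP\to\PP$ be given by $x_i\mapsto x_i^q$. Since
$\pi$ is finite and flat, pulling back the family shows that $\pi^{-1}(C)$
is again a limit of complete intersections. Its Rao module is obtained
from $M_C$ by the corresponding flat base change of $R$, so it has length
$q^4\length M_C$ and diameter $(\delta+3)q-3$. Letting $q\to\infty$, we see
that no bound of order less than four can hold in Theorem \ref{no} (b).
\end{ex}

\begin{ex}
The Rao modules of limits of complete intersections, taken up to shift,
are closed under duality by Corollary \ref{dual}. They are not closed
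under direct summands, since $k$ occurs as a summand but not by itself.
They are not closed under direct sums either: for any $M\neq0$, Theorem
\ref{bound} excludes $M^{\oplus r}$ for all large $r$.
\end{ex}

\end{document}
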